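# Efficient estimation in asymmetric GARCH processes with arbitrarily dependent innovation magnitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the asymmetric GARCH$(p,q)$ model when the innovations have independent symmetric signs and their absolute values form an arbitrary stationary ergodic sequence. No martingale, mixing, power moment or density condition is imposed. We prove that the leverage effect alone identifies all the dynamic parameters, and we construct one estimator which is asymptotically normal at rate $n^{1/2}$ throughout this model. When the magnitudes are smooth given an arbitrary latent stationary process and the observations have some fractional moment, we find the semiparametric information bound and show that the estimator attains it.

## 1. Introduction

The GARCH model of Bollerslev (1986) is commonly fitted in the asymmetric form of Glosten, Jagannathan and Runkle (1993),

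$$y_k=\sigma_k\varepsilon_k,\tag{1.1}$$

$$\sigma_k^2=1+\sum_{1\le i\le p}\alpha_i(s_{k-i})y_{k-i}^2+\sum_{1\le j\le q}\beta_j\sigma_{k-j}^2 .\tag{1.2}$$

Here $p,q\ge1$, $s_k$ is the sign of $\varepsilon_k$, and $\alpha_i(\pm1)=\alpha_i^\pm$. The scale of $\varepsilon_k$ will be unrestricted, so the unit intercept is only a normalization. The parameter is $\theta=(\alpha_1^+,\dots,\alpha_p^+,\alpha_1^-,\dots,\alpha_p^-,\beta_1,\dots,\beta_q)\in\mathbb R^d$, $d=2p+q$.

For independent, identically distributed innovations, efficiency is well understood. Berkes and Horváth (2004) compared a large class of quasi-likelihood estimators in the symmetric model and showed that the true likelihood is the best choice. Linton (1993) and Drost and Klaassen (1997) obtained efficiency with an unknown density in ARCH and GARCH$(1,1)$ models. Francq and Zakoïan (2013) proved local asymptotic normality for first-order asymmetric models.

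Berkes and Horváth (2004, Remark 1.3) asked for a theory with stationary ergodic innovations, as in Lee and Hansen (1994), but without moment conditions on $y_0$. Escanciano (2009), Linton, Pan and Wang (2010) and Kandji (2023) extended the Lee–Hansen theory in this direction. All of them fix the conditional scale of $\varepsilon_k$ given the past, for example by $E(\varepsilon_k^2\mid\text{past})=1$. This excludes any further predictable source of volatility, and neglecting such a source can produce spurious persistence [Mikosch and Stărică (2004)]. Multiplicative models allow a second source, provided that it is parametric or is a smooth function of time [Hafner and Linton (2010), Amado and Teräsvirta (2013), Jiang, Li and Zhu (2021), Francq, Kandji and Zakoïan (2024)].

In this paper the second source is left unspecified. With $e_k=\log\varepsilon_k^2$, we assume that

(1.3) $\{e_k\}$ is a real-valued stationary ergodic sequence, $E\max(e_0,0)<\infty$, and $e_0$ is nondegenerate;

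(1.4) the $s_k$ are independent, $P\{s_k=\pm1\}=1/2$, and $\{s_k\}$ is independent of $\{e_k\}$.

Let $r=\max(p,q)$, with undefined coefficients equal to zero. Let $A_k$ be the $r\times r$ companion matrix with first row $(\beta_i+\alpha_i(s_{k-i})\varepsilon_{k-i}^2)_{1\le i\le r}$. We assume that

$$\gamma=\lim_{k\to\infty}k^{-1}E\log|A_k\cdots A_1|<0.\tag{1.5}$$

Then (1.1) and (1.2) have a unique stationary solution, and $\sigma_k$ is a function of $\varepsilon_{k-1},\varepsilon_{k-2},\dots$ [Bougerol and Picard (1992), Theorem 1.1]. We observe $y_1,\dots,y_n$ from this solution.

Let $U$ be the set of parameters whose coordinates lie in $[\underline u,\overline u]$ and whose $\beta$-coordinates sum to at most $\rho_0$, where $\underline u>0$ and $\rho_0<1$. For $u\in U$ let $\mathcal A_u^\pm(z)=\sum\alpha_i^\pm z^i$ and $\mathcal B_u(z)=1-\sum\beta_jz^j$ be formed from the coordinates of $u$. Our conditions on $\theta$ are:

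(1.6) $\theta$ is an interior point of $U$;

(1.7) $\alpha_1^+\ne\alpha_1^-$;

(1.8) $\mathcal A_\theta^+$, $\mathcal A_\theta^-$ and $\mathcal B_\theta$ have no zero common to all three.

**THEOREM 1.1.** *Assume (1.3)–(1.8). If $\{y_k\}$ is also the stationary solution of (1.1) and (1.2) for some $u\in U$ and some innovations satisfying (1.3)–(1.5), then $u=\theta$.*

The reason is that the sign $s_j$ acts as a randomized treatment. It changes future volatilities but not future innovation magnitudes, so it is independent of future residual magnitudes only when the correct filter is used.

We now turn this into estimating equations. Let $c_0(u)=1/\mathcal B_u(1)$, and let $c_i(u;\pm1)$, $i\ge1$, be the Taylor coefficients of $\mathcal A_u^\pm/\mathcal B_u$. With $\rho=\rho_0^{1/(4q)}$, put

$$w_k(u)=c_0(u)+\sum_{i\ge1}c_i(u;s_{k-i})y_{k-i}^2,\qquad e_k(u)=\log\frac{y_k^2}{w_k(u)},\qquad Z_k=1+\sum_{i\ge0}\rho^iy_{k-i}^2 .$$

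We shall see that $w_k(\theta)=\sigma_k^2$, so $e_k(\theta)=e_k$. Define

$$\mathcal P_j=\sigma(|y_j|,\ y_i:i<j),\qquad \mathcal G_j(u)=\mathcal P_j\vee\sigma(e_k(u):k>j),\qquad\mathcal G_j=\mathcal G_j(\theta).$$

Then $\mathcal G_j$ is generated by all the $e_k$ and the signs before time $j$. Hence $s_j$ is independent of $\mathcal G_j$.

Let $T_1,T_2,\dots$ list, possibly with repetitions, the functions $\cos(\sum\lambda_ix_i)$ and $\sin(\sum\lambda_ix_i)$ of $(x_i)_{i\in\mathbb Z}$ with finitely many nonzero $\lambda_i$, all rational. Order them so that $T_l$ involves only $x_{-l},\dots,x_l$ and has $\max|\lambda_i|\le l$. Our instruments are

$$\varphi_{j,l}(u)=Z_j^{-1}\,T_l\big(\dots,y_{j-2},y_{j-1},|y_j|,e_{j+1}(u),e_{j+2}(u),\dots\big),$$

with $|y_j|$ in position $0$. Let $\mathcal H$ be the linear span of the random functions $\varphi_{0,l}(\cdot)$, and write $H_j$ for the time shift of $H\in\mathcal H$. The symbol $\partial$ denotes the Jacobian with respect to $u$. Put

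$$\Gamma(H)=-E\,s_0\,\partial H(\theta),\qquad \mathcal H_1=\{H\in\mathcal H^d:\Gamma(H)=\mathrm{Id}\}.$$

Lemma 3.4 shows that $\mathcal H_1$ is nonempty. Let $\Phi_0$ be the element of smallest norm in the $L^2$-closure of $\{H(\theta):H\in\mathcal H_1\}$, let $\Phi_j$ be its shift, and put $V=E\Phi_0\Phi_0^T$. By the same lemma, $V\le EH(\theta)H(\theta)^T$ for all $H\in\mathcal H_1$. Thus $V$ is the best covariance that estimating equations $\sum_j s_jH_j(u)=0$ can approach.

Our estimator is computed in three steps. A hat on $w$, $Z$, $\varphi$ or $H$ means that $y_k$ is replaced by $0$ for $k\le0$. Let $K=\lceil\log n\rceil$. Unless another range is shown, $\sum_j$ runs over $K<j\le n-K$.

*Step 1.* Put $\hat m_l(u)=n^{-1}\sum_js_j\hat\varphi_{j,l}(u)$. Let $\tilde\theta_n$ minimize $\sum_{l\le K}2^{-l}\hat m_l^2(u)$ over $U$, and let $\bar\theta_n$ be a nearest point of $U\cap n^{-1/2}\mathbb Z^d$. Put

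$$\hat M=\sum_{l\le K}2^{-l}\partial\hat m_l(\tilde\theta_n)^T\partial\hat m_l(\tilde\theta_n),\qquad L=2+\lceil\operatorname{tr}\hat M^{-1}\rceil,$$

with $L=2$ if $\hat M$ is singular.

*Step 2.* Let $\hat\varphi_j=(\hat\varphi_{j,l}(\bar\theta_n))_{l\le K}$ and $\hat\chi_j=-s_j(\partial\hat\varphi_{j,l}(\bar\theta_n))_{l\le K}$. For a $d\times K$ matrix $a$ and a $d\times d$ matrix $\lambda$, define

$$\mathcal L_j(a,\lambda)=|a\hat\varphi_j|^2-2\langle\lambda,a\hat\chi_j-\mathrm{Id}\rangle .$$

Here $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean (Frobenius) norm and inner product. Let $\Pi$ be the projection onto $\{|a|\le K,\ |\lambda|\le L\}$. Starting from $z_0=0$, define $z_j=(a_j,\lambda_j)$ by

$$z_j=\Pi\big(z_{j-1}-n^{-1/2}g_{j-K-1}\big),\qquad g_j=(\nabla_a\mathcal L_j,-\nabla_\lambda\mathcal L_j)(z_j),\tag{1.9}$$

where $g_j=0$ for $j\le K$.

*Step 3.* Put

$$\hat\theta_n=\bar\theta_n+\frac1n\sum_js_ja_j\hat\varphi_j,\qquad \hat V_n=\frac1n\sum_j(a_j\hat\varphi_j)(a_j\hat\varphi_j)^T .$$

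**THEOREM 1.2.** *If (1.3)–(1.8) hold, then $\hat V_n\to V$ in probability and*

$$n^{1/2}(\hat\theta_n-\theta)=n^{-1/2}\sum_{1\le j\le n}s_j\Phi_j+o_P(1)\xrightarrow{\mathcal D}N(0,V).\tag{1.10}$$

*Moreover, let $P_n$ be models satisfying (1.3)–(1.5) with parameters $\theta_n=\theta+O(n^{-1/2})$. Suppose that their laws of $(y_1,\dots,y_n)$ are contiguous to the true ones and that $Z_0=O_{P_n}(1)$. Then $n^{1/2}(\hat\theta_n-\theta_n)\to N(0,V)$ in distribution under $P_n$.*

Next we show that no regular estimator does better. For this we need two further conditions.

(1.11) There is a stationary sequence $\{\xi_k\}$, with $\{(\xi_k,e_k)\}$ independent of the signs, such that given $\{\xi_k\}$ the $e_k$ are independent with absolutely continuous densities $f_k=f(\cdot\mid\xi_k)$. The Fisher informations $J_k=\int (f_k')^2/f_k$ are bounded by a constant.

(1.12) $E|y_0^2|^\delta<\infty$ for some $0<\delta\le1$.

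No mixing or Markov property is required of $\{\xi_k\}$. Let $\psi_k=-f_k'/f_k$, and let $D_k$ be the gradient of $\log w_k(u)$ at $\theta$. Let $D_k^\pm$ be the value of $D_k$ when $s_0$ is set to $\pm1$, with the other signs and all the $e_j$ unchanged. Define

$$B=\frac12\sum_{k\ge1}\psi_k(e_k)(D_k^+-D_k^-),\qquad S_0=E(B\mid\mathcal G_0),\qquad I=ES_0S_0^T .\tag{1.13}$$

The least favourable submodel is obtained by giving the residuals new signs. Let $\{s_k^*\}$ be a copy of $\{s_k\}$ independent of everything else. Let $P_u$ be the law of the stationary solution of (1.1) and (1.2) with parameter $u$ and innovations $s_k^*\exp(e_k(u)/2)$. Thus $P_\theta$ is the true law. We write $P_u^{(n)}$ for the corresponding law of $(y_1,\dots,y_n)$.

**THEOREM 1.3.** *Assume (1.3)–(1.8), (1.11) and (1.12). Then the series in (1.13) converges in $L^2$, $I$ is nonsingular, $\Phi_0=I^{-1}S_0$ and $V=I^{-1}$. For $u$ near $\theta$ the model $P_u$ exists and satisfies (1.3)–(1.8). If $h_n\to h$, then*

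$$\log\frac{dP^{(n)}_{\theta+h_n/\sqrt n}}{dP_\theta^{(n)}}=h^T\Delta_n-\frac12h^TIh+o_P(1),\qquad \Delta_n=n^{-1/2}\sum_{1\le j\le n}s_jS_j\xrightarrow{\mathcal D}N(0,I).\tag{1.14}$$

By the convolution theorem [van der Vaart and Wellner (1996), Section 3.11], the limit law of every estimator that is regular along $\{P_u\}$ has $N(0,I^{-1})$ as a convolution factor. Hence $\hat\theta_n$ is semiparametrically efficient.

**REMARK 1.1.** Condition (1.4) replaces the martingale condition of Lee and Hansen (1994), and neither implies the other. It says that the innovations are symmetric and that all leverage acts through (1.2). Optimality among all regular estimators is proved only under (1.11) and (1.12). Without them, $V$ may be singular, and we claim optimality only among the estimating equations above. The limits are not uniform in the law of $\{e_k\}$.

**REMARK 1.2.** Several ingredients come from earlier work.

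- Harvey and Shephard (1996) conditioned on signs to estimate leverage in a parametric stochastic volatility model.
- Csáji, Campi and Weyer (2015) used sign changes to obtain exact confidence regions in regression. Csáji (2016) used permutations for GARCH models with independent innovations.
- The matrix $V$ is an optimal instrument bound in the sense of Hansen (1985), and $\mathcal L_j$ is related to score matching [Cox (1985), Hyvärinen (2005)].
- Recursion (1.9) is a delayed saddle point form of online gradient descent [Zinkevich (2003), Langford, Smola and Zinkevich (2009), Nemirovski, Juditsky, Lan and Shapiro (2009)].
- The rounding in Step 1 is Le Cam's device. The fractional power bounds in Section 3 follow Berkes, Horváth and Kokoszka (2003) and Francq and Zakoïan (2004).

The online step is used because ergodicity gives no rate at which sample moments converge, while its regret bound holds for every sequence.

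## 2. Examples

**EXAMPLE 2.1 (latent volatility).** Let $\varepsilon_k=\tau_k\eta_k$. Here the $\eta_k$ are independent, identically distributed, symmetric and nonzero, and $\{\tau_k\}$ is a positive stationary ergodic sequence independent of them. This covers stochastic volatility with any memory, as well as regime switching. Condition (1.4) holds, and (1.11) holds whenever $\log\eta_0^2$ has finite Fisher information for location.

Suppose, for instance, that $p=q=1$, $\tau_k\le b$, $E\log(\beta_1+\alpha_1(s_0)b^2\eta_0^2)<0$, and $|\eta_0|$ has a moment of some positive order. Then $E(\beta_1+\alpha_1(s_0)b^2\eta_0^2)^\delta<1$ for small $\delta$. Iterating (1.2) gives (1.5) and (1.12), however strong the dependence in $\{\tau_k\}$ is.

In contrast, the Gaussian quasi-score with a free intercept has mean zero at the true dynamics only if $\varepsilon_0^2$ and $\sigma_0^{-2}$ are uncorrelated. This generally fails here.

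**EXAMPLE 2.2 (the cost of allowing dependence).** In Theorem 1.3, let the $e_k$ be independent with a common density having Fisher information $J$. The terms $\psi_k(e_k)E(D_k^+-D_k^-\mid\mathcal G_0)$ are then orthogonal, and

$$\tfrac12s_0E(D_k^+-D_k^-\mid\mathcal G_0)=E(D_k\mid\mathcal G_1)-E(D_k\mid\mathcal G_0).$$

Shift the $k$th term back by $k$ and add the covariances of the resulting martingale differences. This gives

$$I=J\,E\operatorname{Cov}\big(D_0\,\big|\,e_j,\ j\in\mathbb Z\big).$$

If independence is known and the scale is free, the information for $\theta$ is $J\operatorname{Cov}(D_0)$. This is the analogue of the bounds of Berkes and Horváth (2004) and Drost and Klaassen (1997). So dropping independence leaves exactly the part of the variation in $D_0$ that the signs produce.

**EXAMPLE 2.3 (leverage is needed).** Suppose that $\alpha_i^+=\alpha_i^-$ for all $i$. Then the signs are independent of $\{|y_k|\}$. For every other symmetric $u\in U$, the process satisfies (1.1) and (1.2) with the stationary ergodic innovations $y_k/w_k^{1/2}(u)$, and these obey (1.4). Hence the parameter is not identified.

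## 3. Preliminary results

From now on (1.3)–(1.8) are assumed. The letters $C$ and $c$ denote positive nonrandom constants that do not depend on $u$, $n$ or the time indices, and $\|\cdot\|$ is the $L^2$ norm.

Since $|\mathcal B_u(z)|\ge1-\rho_0^{1/2}$ for $|z|\le\rho^{-2}$, we have $c_i\le C\rho^{2i}$. For $i\ge1$, $c_i$ is a polynomial in $u$ of degree at most $i$ with nonnegative coefficients. Therefore $|\partial^\nu c_i|\le C(1+i)^\nu c_i$ for $\nu=1,2$, and this also holds for $i=0$. Furthermore, $1/C\le c_i(u;1)/c_i(u;-1)\le C$. We use the probability weights

$$\pi_{k,0}(u)=c_0(u)/w_k(u),\qquad\pi_{k,i}(u)=c_i(u;s_{k-i})y_{k-i}^2/w_k(u),\quad i\ge1 .$$

**LEMMA 3.1.** *Almost surely $Z_k<\infty$ and $w_k(\theta)=\sigma_k^2$. For all $u\in U$ we have $1\le w_k(u)\le CZ_k$ and*

$$|\partial^\nu\log w_{j+i}(u)|\le C(1+i+\log Z_j)^\nu,\qquad i\ge0,\ \nu=1,2,\tag{3.1}$$

$$|\varphi_{j,l}|\le1,\qquad|\partial\varphi_{j,l}|+|\partial^2\varphi_{j,l}|\le Cl^6,\tag{3.2}$$

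$$|\hat\varphi_{j,l}-\varphi_{j,l}|+|\partial\hat\varphi_{j,l}-\partial\varphi_{j,l}|\le Cl^6Z_0\rho^j,\qquad j>l.\tag{3.3}$$

*The bounds (3.2) also hold for $\hat\varphi_{j,l}$.*

**PROOF.** The increments of $\log\sigma_k^2$ are at least $\log\beta_1$. By the ergodic theorem, $i^{-1}\log\sigma_{-i}^2$ therefore has an almost sure limit, and stationarity forces this limit to be $0$ [cf. Kandji (2023)]. As $y_k^2\le\sigma_{k+1}^2/\underline u$, we get $Z_k<\infty$. The difference $w_k(\theta)-\sigma_k^2$ is a stationary solution of a stable homogeneous linear recursion, so it vanishes. The bounds on $w_k$ are immediate.

For $l\ge\max(i,1)$,

$$\pi_{j+i,l}\le\min(1,C\rho^lZ_j).\tag{3.4}$$

Splitting the sum at $l=i+2\log Z_j/\log(1/\rho)$ gives $\sum_l(1+l)^\nu\pi_{j+i,l}\le C(1+i+\log Z_j)^\nu$. This implies (3.1). Then (3.2) follows, because the factor $Z_j^{-1}$ absorbs the powers of $\log Z_j$. The same argument applies to the truncated sequence.

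Finally, $|Z_j-\hat Z_j|\le Z_0\rho^j$ and $|w_k-\hat w_k|+|\partial w_k-\partial\hat w_k|\le CZ_0\rho^k$. Since $\hat w_k\ge1$,

$$|\log w_k-\log\hat w_k|\le CZ_0\rho^k,\qquad|\partial\log w_k-\partial\log\hat w_k|\le CZ_0\rho^k(1+|\partial\log w_k|).$$

Together with (3.1), these bounds give (3.3). □

**LEMMA 3.2.** *Let $x_k=d_0+\sum_{i\ge1}d_i(s_{k-i})y_{k-i}^2$, where the $d_i(\pm1)=O(\rho^i)$ are nonrandom. Suppose that $x_1/\sigma_1^2$ is almost surely unchanged when $s_0$ is reversed. Then there is a constant $\lambda$ such that $d_0=\lambda c_0(\theta)$ and $d_i(\pm1)=\lambda c_i(\theta;\pm1)$ for all $i\ge1$.*

**PROOF.** Write $d_i^\pm=d_i(\pm1)$. Changing $s_0$ from $-1$ to $1$ adds $(d_1^+-d_1^-)y_0^2$ to $x_1$ and $(\alpha_1^+-\alpha_1^-)y_0^2\neq0$ to $\sigma_1^2$. So the unchanged ratio equals the constant $\lambda=(d_1^+-d_1^-)/(\alpha_1^+-\alpha_1^-)$. After subtracting $\lambda\sigma_k^2$, we may assume that $x_k=0$ almost surely, and we must show that all the coefficients vanish.

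Suppose that $d_i^\pm=0$ for $1\le i<j$. Then

$$0=x_j=d_0+d_j(s_0)y_0^2+d_{j+1}(s_{-1})y_{-1}^2+\cdots .$$

Reversing one sign preserves the probability measure. Reversing $s_0$ shows that $d_j^+=d_j^-$. Reversing $s_{-1}$ and dividing by $y_{-1}^2$ gives

$$d_j^+(\alpha_1^+-\alpha_1^-)\varepsilon_0^2+d_{j+1}^+-d_{j+1}^-=0\quad\text{a.s.}$$

Since $\varepsilon_0^2$ is nondegenerate, $d_j^\pm=0$. By induction this holds for all $j\ge1$, and then $d_0=0$. □

Put $m_l(u)=Es_0\varphi_{0,l}(u)$, $\Gamma_l=\Gamma(\varphi_{0,l})=-\partial m_l(\theta)$ and $M=\sum_l2^{-l}\Gamma_l^T\Gamma_l$.

**LEMMA 3.3.** *A point $u\in U$ satisfies $m_l(u)=0$ for all $l$ if and only if $u=\theta$. The matrix $M$ is nonsingular.*

**PROOF.** Clearly $m_l(\theta)=0$. Conversely, suppose that all $m_l(u)$ vanish. By the uniqueness of Fourier transforms and the $\mathcal P_0$-measurability of $Z_0$, we have $E(s_0\mid\mathcal G_0(u))=0$.

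Write $e_1(u)=e_1-v(s_0)$, where $v(\pm1)$ are the two $\mathcal P_0$-measurable values of $\log(w_1(u)/\sigma_1^2)$. Then

$$E\{\arctan(e_1-v(1))-\arctan(e_1-v(-1))\mid\mathcal P_0\}=0,$$

and monotonicity gives $v(1)=v(-1)$. By Lemma 3.2, $c_0(u)=\lambda c_0(\theta)$ and $\mathcal A_u^\pm\mathcal B_\theta=\lambda\mathcal A_\theta^\pm\mathcal B_u$ for some $\lambda>0$. By (1.8), $\mathcal B_\theta$ divides $\mathcal B_u$. Both have degree $q$ and constant term $1$, so they coincide. Hence $\lambda=1$ and $u=\theta$.

Now suppose that $\Gamma_lh=0$ for all $l$. Apply this to $Z_0^{-1}W\sin(te_1(u))$, where $W$ is a trigonometric function of $|y_0|,y_{-1},\dots$ and $t\ne0$ is rational. Dividing by $t$ and letting $t\to0$ gives $Es_0Z_0^{-1}Wh^TD_1=0$. Thus $h^TD_1$ is unchanged when $s_0$ is reversed.

Let a dot denote the derivative at $\theta$ in the direction $h$. Lemma 3.2 with $x_k=\dot w_k$ gives

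$$\dot c_0=\lambda c_0,\qquad \dot{\mathcal A}^\pm\mathcal B-\mathcal A^\pm\dot{\mathcal B}=\lambda\mathcal A^\pm\mathcal B .$$

So $\mathcal B$ divides $\dot{\mathcal B}$. The latter has degree at most $q$ and vanishes at $0$, so $\dot{\mathcal B}=0$. Then $\dot c_0=0$, $\lambda=0$ and $\dot{\mathcal A}^\pm=0$. Hence $h=0$. □

Let $\chi_{j,l}=-s_j\partial\varphi_{j,l}(\theta)$.

**LEMMA 3.4.** *The set $\mathcal H_1$ is nonempty and $|V|\le\operatorname{tr}M^{-1}$. For $H\in\mathcal H_1$ we have $V\le EH(\theta)H(\theta)^T$. For every $l$,*

$$E\big(\varphi_{0,l}(\theta)\Phi_0^T-\chi_{0,l}V\mid\mathcal P_0\big)=0.\tag{3.5}$$

**PROOF.** The partial sum $M_k=\sum_{l\le k}2^{-l}\Gamma_l^T\Gamma_l$ is nonsingular for large $k$. Then $H=M_k^{-1}\sum_{l\le k}2^{-l}\Gamma_l^T\varphi_{0,l}$ belongs to $\mathcal H_1$. By the Cauchy–Schwarz inequality and (3.2), it satisfies $HH^T\le M_k^{-1}$.

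By minimality, $\Phi_0$ is orthogonal to $F(\theta)$ whenever $F\in\mathcal H$ and $\Gamma(F)=0$. For arbitrary $F\in\mathcal H$ and $H\in\mathcal H_1$, apply this to $F-\Gamma(F)H$ and let $H(\theta)\to\Phi_0$. We obtain

$$EF(\theta)\Phi_0^T=\Gamma(F)V.\tag{3.6}$$

Hence $EH(\theta)\Phi_0^T=V$ for $H\in\mathcal H_1$, which implies $V\le EH(\theta)H(\theta)^T$. In particular, $V\le M^{-1}$.

The space $\mathcal H$ is closed under multiplication by trigonometric functions $W$ of $|y_0|,y_{-1},\dots$ with rational frequencies. Taking $F=W\varphi_{0,l}$ in (3.6) gives (3.5). □

The next two lemmas control the effect of one sign on the whole future. Fix $u\in U$. Define $y^\circ$ by $y_k^\circ=y_k$ for $k<0$, by $y_0^\circ=-y_0$, and by

$$y_k^\circ=s_k\exp(e_k(u)/2)\,w_k^\circ(u)^{1/2},\qquad k\ge1,$$

where $w_k^\circ(\cdot)$ is the filter $w_k(\cdot)$ applied to $y^\circ$. Thus $y^\circ$ and $y$ have the same residual magnitudes at $u$. Put

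$$R_k=w_k^\circ(u)/w_k(u),\qquad\nu_k=|R_k-R_{k-1}|+|R_k-1|/w_k(u).$$

Then $(y_k^\circ)^2=R_ky_k^2$, and $R_k=1$ for $k\le0$.

**LEMMA 3.5.** *We have $1/C\le R_k\le C$ and, for $k\ge0$,*

$$\sum_{j>k}\nu_j\le C\exp\Big(-c\sum_{1\le j\le k}1/Z_j\Big).$$

**PROOF.** Write $w_k=w_k(u)$, and let $\alpha_i,\beta_i$ denote the coordinates of $u$. Both filters satisfy recursion (1.2). Induction gives $\underline u/\overline u\le R_k\le\overline u/\underline u$. For $k>r$ the sequence $R_k-1$ solves

$$x_k=\sum_{1\le i\le r}\omega_{k,i}x_{k-i},\qquad\omega_{k,i}=\frac{\alpha_i(s_{k-i})y_{k-i}^2+\beta_iw_{k-i}}{w_k},\qquad\sum_i\omega_{k,i}=1-\frac1{w_k}.\tag{3.7}$$

The inequalities $w_{j+1}\ge\underline u\max(w_j,y_j^2)$ show that, for $i\ge2$, both $w_{k-i}$ and $y_{k-i}^2$ are at most $Cw_{k-1}$. Also $w_{k-1}\ge1$. Hence $\omega_{k,1}\ge c_1$ for a constant $0<c_1<1$.

Since $R_k-1$ is the difference of two nonnegative solutions of (3.7) with $x_1,\dots,x_r\le C$, it is enough to treat one such solution. The maxima $X_k=\max(x_{k-r+1},\dots,x_k)$, $k\ge r$, are nonincreasing. For $l\ge j>r$,

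$$X_{j-1}-x_l=X_{j-1}/w_l+\sum_i\omega_{l,i}(X_{j-1}-x_{l-i}),$$

and all the terms on the right are nonnegative. Put $t_j=X_{j-1}-x_j$. Taking $l=j$ gives

$$t_j\ge X_{j-1}/w_j+c_1(X_{j-1}-x_{j-1}),$$

and therefore $|x_j-x_{j-1}|+x_j/w_j\le Ct_j$. Taking $l=j+1,\dots,j+r-1$ in turn gives

$$X_{j-1}-X_{j+r-1}\ge c_1^rt_j\ge c_1^rX_{j-1}/w_j .\tag{3.8}$$

Summing the first inequality in (3.8), we obtain $\sum_{j>k}t_j\le CX_k$ for $k\ge r$.

By (3.8) we also have $X_{j+r-1}\le X_{j-1}\exp(-c_1^r/w_j)$. Iterate this along the residue class modulo $r$ that carries the largest part of $\sum_{r<j\le k-r+1}1/w_j$. This yields $X_k\le C\exp(-c\sum_{1\le j\le k}1/w_j)$. The result follows from $1\le w_j\le CZ_j$. □

The log squared innovations of $y^\circ$ under $\theta$ are $e_k+b_k(u)$, where

$$b_k(u)=\log\frac{w_k^\circ(u)}{w_k(u)}-\log\frac{w_k^\circ(\theta)}{w_k(\theta)},\qquad k\ge1.$$

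Note that $b_k(u)$ depends only on the signs and magnitudes before time $k$.

**LEMMA 3.6.** *If (1.12) holds, then $E\sum_{k\ge1}|D_k^+-D_k^-|^2<\infty$ and, as $u\to\theta$,*

$$E\sum_{k\ge1}\big\{b_k(u)+s_0(u-\theta)^T(D_k^+-D_k^-)\big\}^2=o(|u-\theta|^2).$$

**PROOF.** By (1.12), $EZ_0^\delta<\infty$. Put $\kappa=\delta^2/16$. For $v$ on the segment from $\theta$ to $u$, write

$$F_k(v)=w_k^\circ(v)/w_k(v)=\sum_{i\ge0}\pi_{k,i}(v)Q_{k,i}(v).$$

Here $Q_{k,0}=1$, $Q_{k,k}(v)=c_k(v;-s_0)/c_k(v;s_0)$, and $Q_{k,i}=R_{k-i}$ otherwise. All the $Q_{k,i}$ lie in $[1/C,C]$, so $|b_k(u)|\le C|u-\theta|\sup_v|\partial F_k(v)|$. As the weights sum to one,

$$\partial F_k=\sum_{i\ge0}(Q_{k,i}-R_k)\,\partial\pi_{k,i}+\pi_{k,k}\,\partial Q_{k,k}.$$

By (3.1), $|\partial\pi_{k,i}|\le C\pi_{k,i}(1+i+\log Z_k)$, and $|\partial Q_{k,k}|\le Ck$. By (3.4), $\pi_{k,i}\le C(\rho^iZ_k)^\kappa$ for $i\ge1$. If $u$ is close enough to $\theta$, then (3.1) also gives $\pi_{k,0}(v)\le CZ_k^\kappa/w_k(u)$. We bound $|R_{k-i}-R_k|$ by the sum of the intervening increments. With $\nu_0$ redefined as $1$ and $\rho_1=\rho^{\kappa/2}$, it follows that

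$$|b_k(u)|\le C|u-\theta|\,Z_k^{2\kappa}\sum_{0\le j\le k}\rho_1^{k-j}\nu_j .$$

Split the inner sum at $j=2^{l-1}$ and apply Lemma 3.5. Since $1/Z_j\le1$, we obtain

$$\sum_{2^l\le k<2^{l+1}}|b_k(u)|\le|u-\theta|Y_l,\qquad Y_l=C\max_{1\le k<2^{l+1}}Z_k^{2\kappa}\,\exp\Big(-c\sum_{1\le j\le2^{l-1}}1/Z_j\Big).$$

The variable $Y_l$ does not depend on $u$.

By the inequality between power means, $\sum_{j\le k}1/Z_j\ge k\,(k^{-1}\sum_{j\le k}Z_j^\delta)^{-1/\delta}$. Using $e^{-x}\le Cx^{-\delta}$, we get

$$E\exp\Big(-4c\sum_{j\le k}1/Z_j\Big)\le Ck^{-\delta}.$$

Also $E\max_{j\le k}Z_j^{8\kappa}\le(kEZ_0^\delta)^{8\kappa/\delta}\le Ck^{\delta/2}$. The Cauchy–Schwarz inequality gives $EY_l^2\le C2^{-l\delta/4}$, so $\sum_l\|Y_l\|<\infty$.

Now fix $k$. As $u\to\theta$, the values $y_1^\circ,\dots,y_{k-1}^\circ$ converge to those obtained by reversing $s_0$ with the $e_j$ fixed. Since

$$b_k(u)=\{\log w_k^\circ(u)-\log w_k^\circ(\theta)\}-\{\log w_k(u)-\log w_k(\theta)\},$$

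we have $b_k(u)=-s_0(u-\theta)^T(D_k^+-D_k^-)+o(|u-\theta|)$ almost surely. Both assertions follow by dominated convergence, using the bounds $Y_l$. □

## 4. Proofs

**PROOF OF THEOREM 1.1.** Apply Lemma 3.1 to the second representation. Its log squared innovations are then the $e_k(u)$. By (1.4) for that representation, $s_0$ is independent of $\mathcal G_0(u)$. Hence all $m_l(u)$ vanish, and Lemma 3.3 gives $u=\theta$. □

**LEMMA 4.1.** *We have $\tilde\theta_n-\theta=O_P(n^{-1/2})$ and $\hat M\to M$ almost surely.*

**PROOF.** By the ergodic theorem, (3.2) and (3.3), for each $l$ we have $\hat m_l\to m_l$ and $\partial\hat m_l\to\partial m_l$ uniformly on $U$, almost surely.

Put $\hat m_l=0$ for $l>K$, and use the norm $|x|_*^2=\sum2^{-l}x_l^2$. By (3.2), the convergence also holds in this norm. Lemma 3.3 now gives $\tilde\theta_n\to\theta$, and hence $\hat M\to M$.

The variables $s_j\varphi_{j,l}(\theta)$ are martingale differences bounded by $1$. With (3.3), this gives $|\hat m(\tilde\theta_n)|_*\le|\hat m(\theta)|_*=O_P(n^{-1/2})$. On the other hand,

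$$|\hat m(\tilde\theta_n)-\hat m(\theta)|_*^2=(\tilde\theta_n-\theta)^T(M+o(1))(\tilde\theta_n-\theta),$$

and $M$ is nonsingular. □

**PROOF OF THEOREM 1.2.** By Lemmas 4.1 and 3.4, outside an event of arbitrarily small probability the pair $(\bar\theta_n,L)$ takes a bounded number of values. These values satisfy $\bar\theta_n=\theta+O(n^{-1/2})$ and $L\ge|V|+1$. It is therefore enough to treat nonrandom $\bar\theta_n$ and $L$ with these properties. Then $z_j$ is $\mathcal P_j$-measurable, because $g_{j-K-1}$ uses only $y_1,\dots,y_{j-1}$.

Write $\varphi_j=(\varphi_{j,l}(\theta))_{l\le K}$, $\chi_j=(\chi_{j,l})_{l\le K}$ and $G_n=n^{-1}\sum_ja_j\chi_j$. By (3.2) and (3.3),

$$n^{-1}\sum_j\big(|\hat\varphi_j-\varphi_j|+|\hat\chi_j-\chi_j|\big)=O_P(K^Cn^{-1/2}).\tag{4.1}$$

*A regret bound.* By (3.2), $|g_j|\le CK^C$. Let $z=(a,\lambda)$ be any point of the constraint set. Since $\Pi$ is a contraction,

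$$|z_{j+K+1}-z|^2\le|z_{j+K}-z|^2-2n^{-1/2}\langle g_j,z_{j+K}-z\rangle+n^{-1}|g_j|^2 .$$

Sum over $j$ and use $|z_{j+K}-z_j|\le CK^Cn^{-1/2}$. Since $\mathcal L_j$ is convex in $a$ and affine in $\lambda$, we obtain

$$\frac1n\sum_j\{\mathcal L_j(a_j,\lambda)-\mathcal L_j(a,\lambda_j)\}\le\frac1n\sum_j\langle g_j,z_j-z\rangle\le CK^Cn^{-1/2}.\tag{4.2}$$

This holds for every sample path and every $z$.

Fix $H\in\mathcal H_1$. For large $n$, its coefficient matrix $a$ lies in the constraint set. The variables $a\chi_j-\mathrm{Id}$ are bounded, stationary and ergodic, with mean zero. Also $|\lambda_j|\le L$ and $\max_j|\lambda_j-\lambda_{j-1}|\to0$. Divide the indices into blocks of length $b$, and let first $n$ and then $b$ tend to infinity. The mean ergodic theorem gives

$$n^{-1}\sum_j\langle\lambda_j,a\chi_j-\mathrm{Id}\rangle\to0$$

in probability. In (4.2), choose $\lambda$ of norm $L$ in the direction opposite to $G_n-\mathrm{Id}$. Using (4.1), we get

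$$\frac1n\sum_j|a_j\varphi_j|^2+2L|G_n-\mathrm{Id}|\le E|H(\theta)|^2+o_P(1).\tag{4.3}$$

*Convergence of the instruments.* Let $\Phi_j^{(K)}=E(\Phi_j\mid\mathcal P_j,e_{j+1},\dots,e_{j+K})$. By martingale convergence, $\|\Phi_0^{(K)}-\Phi_0\|\to0$. Consider the matrices

$$a_j\big(\varphi_j\Phi_j^{(K)T}-\chi_jV\big).$$

They are $\mathcal P_{j+K}$-measurable and have $L^2$ norms $O(K^C)$. By (3.5), their conditional means given $\mathcal P_j$ are zero. So they are uncorrelated at lags of at least $K$, and their average tends to $0$ in $L^2$. Therefore

$$\frac1n\sum_j|a_j\varphi_j-\Phi_j^{(K)}|^2=\frac1n\sum_j|a_j\varphi_j|^2-2\operatorname{tr}(G_nV)+\operatorname{tr}V+o_P(1).$$

Combining this with (4.3) and $L\ge|V|+1$ yields

$$\frac1n\sum_j|a_j\varphi_j-\Phi_j^{(K)}|^2+2|G_n-\mathrm{Id}|\le E|H(\theta)|^2-\operatorname{tr}V+o_P(1).$$

The constant on the right can be made arbitrarily small by the choice of $H$. Hence, in probability,

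$$G_n\to\mathrm{Id},\qquad\frac1n\sum_j|a_j\varphi_j-\Phi_j|^2\to0 .\tag{4.4}$$

With (4.1), this proves $\hat V_n\to V$.

*The expansion.* Taylor's formula, (3.2) and (3.3) give

$$n^{1/2}(\hat\theta_n-\theta)=(\mathrm{Id}-G_n)\,n^{1/2}(\bar\theta_n-\theta)+n^{-1/2}\sum_js_ja_j\varphi_j+o_P(1).$$

The vector $a_j\varphi_j-\Phi_j$ is $\mathcal G_j$-measurable. So $n^{-1/2}\sum_js_j(a_j\varphi_j-\Phi_j)$ is a martingale, and its predictable variation tends to $0$ by (4.4). By Lenglart's inequality, it is $o_P(1)$. Now (1.10) follows from the central limit theorem for stationary ergodic martingale differences [Billingsley (1968), Theorem 23.1].

*Contiguous models.* For $H\in\mathcal H_1$, put

$$X_n(H)=n^{1/2}(\hat\theta_n-\theta_n)-n^{-1/2}\sum_js_j\hat H_j(\theta_n).$$

This is a function of $y_1,\dots,y_n$. Under the true law, (1.10) and Taylor's formula show that it equals $n^{-1/2}\sum_js_j(\Phi_j-H_j(\theta))+o_P(1)$. By contiguity, for each $\epsilon>0$,

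$$\limsup_nP_n\{|X_n(H)|>\epsilon\}\to0\qquad\text{as }H(\theta)\to\Phi_0.$$

Contiguity also gives $n^{-1}\sum_j\hat H_j(\theta_n)\hat H_j(\theta_n)^T\to EH(\theta)H(\theta)^T$ in $P_n$-probability. By (3.3) and the tightness of $Z_0$, the hats may be removed under $P_n$.

Under $P_n$, the $s_jH_j(\theta_n)$ are bounded martingale differences. Hence $n^{-1/2}\sum_js_j\hat H_j(\theta_n)$ converges in law to $N(0,EH(\theta)H(\theta)^T)$. Letting $H(\theta)\to\Phi_0$ completes the proof. □

In the rest of the paper, (1.11) and (1.12) are also assumed. Let $\mathcal F_k$, $k\ge0$, be generated by all the $\xi_j$, all the signs, and the $e_j$ with $j\le k$. The terms of $B$ are martingale differences with respect to $\{\mathcal F_k\}$. By Lemma 3.6, the series converges in $L^2$, and

$$E(h^TB)^2=\frac14\sum_{k\ge1}EJ_k\{h^T(D_k^+-D_k^-)\}^2.\tag{4.5}$$

Let $\mu_j(u)=E(s_j\mid\mathcal G_j(u))$. This measures how well a sign can be predicted from residuals computed with the wrong parameter.

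**LEMMA 4.2.** *For $H\in\mathcal H$ we have $\Gamma(H)=EH(\theta)S_0^T$. As $u\to\theta$,*

$$\|\mu_0(u)+(u-\theta)^TS_0\|=o(|u-\theta|).\tag{4.6}$$

**PROOF.** It suffices to consider sequences $u=\theta+th_t$ with $t\downarrow0$ and $h_t\to h$.

*An upper bound.* Let $T$ be the transformation that reverses $s_0$, replaces $e_k$ by $e_k+b_k(u)$ for $k\ge1$, and fixes everything else. It maps $y$ to $y^\circ$. Thus $T$ is an involution, $b_k\circ T=-b_k$, and each $\mathcal F_k$ is mapped onto itself.

Let $Q=P\circ T^{-1}$. Then $Q=P$ on $\mathcal F_0$. Under $Q$, the conditional density of $e_k$ given $\mathcal F_{k-1}$ is $f_k(\cdot+b_k)$.

Let $\mathsf p_k,\mathsf q_k$ be the densities of $P,Q$ on $\mathcal F_k$ with respect to $P+Q$, and let $\mathsf p,\mathsf q$ be their limits. Since

$$\int\big(f_k^{1/2}(x+b)-f_k^{1/2}(x)\big)^2dx\le J_kb^2/4,$$

successive conditioning gives

$$\int(\mathsf p^{1/2}-\mathsf q^{1/2})^2\le\frac14\sum_{k\ge1}\int(\mathsf p_{k-1}\mathsf q_{k-1})^{1/2}J_kb_k^2\le\frac14\sum_{k\ge1}EJ_kb_k^2 .$$

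The last step uses $(\mathsf p\mathsf q)^{1/2}\le(\mathsf p+\mathsf q)/2$ and the $T$-invariance of $J_kb_k^2$.

Let $\zeta(u)$ be the conditional expectation of $s_0$ given the $T$-invariant events. If $F$ is bounded and invariant, then

$$Es_0F=\frac12\int s_0F(\mathsf p-\mathsf q),\qquad EF^2=\frac12\int F^2(\mathsf p+\mathsf q).$$

Also $(\mathsf p-\mathsf q)^2/(\mathsf p+\mathsf q)\le2(\mathsf p^{1/2}-\mathsf q^{1/2})^2$. By the Cauchy–Schwarz inequality,

$$(Es_0F)^2\le EF^2\int(\mathsf p^{1/2}-\mathsf q^{1/2})^2 .$$

Take $F=\zeta(u)$. Lemma 3.6 and (4.5) then imply

$$\limsup\|\zeta(u)\|/t\le\|h^TB\|.\tag{4.7}$$

*The weak limit.* Let $F(u)=W\phi(e_1(u),\dots,e_m(u))$. Here $\phi$ is trigonometric, and $W$ is a bounded function of $\{\xi_j\}$, $\{e_j:j\le0\}$ and $\{s_j:j\ne0\}$. This variable is $T$-invariant, so $E\zeta(u)F(u)=Es_0F(u)$.

We have $Es_0F(\theta)=0$. By (3.1) and (1.12), we may differentiate under the expectation. Writing $\phi_k$ for the $k$th partial derivative of $\phi$, we get

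$$\frac1tEs_0F(u)\to-\frac12\sum_{k\le m}EW\phi_k(e_1,\dots,e_m)\,h^T(D_k^+-D_k^-)=-EF(\theta)\,h^TB.\tag{4.8}$$

For the equality, integrate by parts in $e_k$, on which $W$ and $D_k^\pm$ do not depend. The terms of $B$ with $k>m$ contribute zero.

Every $H\in\mathcal H$ is a finite sum of such functions $F$, and $H(\theta)$ is $\mathcal G_0$-measurable. So (4.8) proves the first assertion.

Linear combinations of the $F(\theta)$ are dense among the square integrable variables that do not involve $s_0$, and $h^TB$ is such a variable. Also $F(u)\to F(\theta)$ in $L^2$. Hence (4.7) and (4.8) give $E\{\zeta(u)h^TB\}/t\to-\|h^TB\|^2$. Using (4.7) once more, we conclude that

$$\|\zeta(u)/t+h^TB\|\to0.\tag{4.9}$$

*Removing the future signs.* The events in $\mathcal G_0(u)$ are $T$-invariant, so $\mu_0(u)=E(\zeta(u)\mid\mathcal G_0(u))$. In particular, $\|\mu_j(u)\|\to0$ for each $j$. By (4.9), it remains to prove that $E(B\mid\mathcal G_0(u))\to E(B\mid\mathcal G_0)$ in $L^2$.

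We may replace $B$ by its conditional expectation given all the $e_j$ and $s_j$, which does not involve $s_0$. By density, it then suffices to consider variables $F(\theta)\prod_{i\in A}s_i$. Here $F$ is as above with $W$ measurable with respect to $\mathcal P_0$, and $A$ is a finite set of positive integers. Replacing $F(\theta)$ by the $\mathcal G_0(u)$-measurable variable $F(u)$ costs $o(1)$ in $L^2$. This settles the case $A=\emptyset$.

Suppose that $A$ has largest element $j$. Note that

$$\mathcal G_{k+1}(u)=\mathcal G_k(u)\vee\sigma(s_k)\quad\text{for all }k,\tag{4.10}$$

because $|y_{k+1}|$ and $e_{k+1}(u)$ determine each other given $y_k,y_{k-1},\dots$. Conditioning first on $\mathcal G_j(u)$, we obtain

$$\Big\|E\Big(F(u)\prod_{i\in A}s_i\,\Big|\,\mathcal G_0(u)\Big)\Big\|\le C\|\mu_j(u)\|\to0 .$$

The corresponding conditional expectation at $u=\theta$ is zero. This proves (4.6). □

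Let $u=\theta+h_n/\sqrt n$ and $N=\lfloor n^{1/2}\rfloor$. Define $y'$ by $y_k'=y_k$ for $k<-N$ and

$$y_k'=s_k^*\exp(e_k(u)/2)\,w_k'(u)^{1/2},\qquad k\ge-N,$$

where $w'_k$ is the filter applied to $y'$. Let $P'$ be the law of $y'$.

**LEMMA 4.3.** *For all parameters near $\theta$, the model $P_u$ exists and satisfies (1.3)–(1.8). For $u=\theta+h_n/\sqrt n$, the total variation distance between $P_u^{(n)}$ and the law of $(y_1',\dots,y_n')$ tends to $0$.*

**PROOF.** By (3.1), $|e_k(u)-e_k|\le C|u-\theta|(1+\log Z_k)$. Thus (1.3) holds near $\theta$. Conditions (1.6)–(1.8) are open, and (1.4) holds by construction.

Let $A_k^*$ be the companion matrices of the new model. Entry by entry, $A_k^*$ is at most $\exp(C|u-\theta|\Lambda_k)$ times the matrix built from $\theta$, $\{s_k^*\}$ and $\{e_k\}$, where $\Lambda_k=\sum_{1\le i\le r}(1+\log Z_{k-i})$. The dominating matrices have exponent $\gamma$, and $E\Lambda_0<\infty$.

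Restrict $u$ so that $C|u-\theta|E\Lambda_0\le|\gamma|/4$. The ordinary and subadditive ergodic theorems then give (1.5) for the new model. They also give a finite stationary sequence $X_k$, not depending on $u$, such that the stationary solution $y^*$ satisfies

$$(\sigma_k^*)^2\le X_k,\qquad|A_{k+l}^*\cdots A_{k+1}^*|\le X_ke^{\gamma l/2}.$$

From time $-N+r$ on, the volatilities of $y^*$ and $y'$ obey the same affine recursion. Their states at that time are bounded in probability. Put $x^*=(\log (y_k^*)^2)_{1\le k\le n}$ and $x'=(\log (y_k')^2)_{1\le k\le n}$. Since all the volatilities are at least $1$,

$$\max_k|x_k^*-x_k'|=O_P(e^{\gamma N/2}).\tag{4.11}$$

Now condition on $\mathcal F_0$ and $\{s_k^*\}$. Call a map of $(e_1,\dots,e_n)$ triangular if its $k$th coordinate is $e_k$ plus a function of $e_1,\dots,e_{k-1}$. Both $x^*$ and $x'$ are triangular maps. Write $x'=G(e_1,\dots,e_n)$.

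The inverse $G^{-1}$ consists of three operations: forming residuals at $u$, generating observations at $u$ with the original signs and past, and forming residuals at $\theta$. The function $\log w_k$ is $1$-Lipschitz in the maximum norm of the log squared observations. So the three operations have Lipschitz constants at most $2$, $n$ and $2$.

It follows from (4.11) that $G^{-1}(x^*)=(e_k+d_k)_{k\le n}$, where $d_k$ depends only on $e_1,\dots,e_{k-1}$ and $\max|d_k|=o_P(n^{-2})$. Replace $d_k$ by $0$ whenever $|d_k|>n^{-2}$. This changes the vector only with probability $o(1)$.

Since $\int|f_k(x+b)-f_k(x)|\,dx\le J_k^{1/2}|b|$, coupling one coordinate at a time shows that the conditional law of the modified vector is within $C/n$ of that of $(e_1,\dots,e_n)$ in total variation. Apply $G$ and attach the common signs $s_1^*,\dots,s_n^*$ to finish the proof. □

**PROOF OF THEOREM 1.3.** By Lemma 4.2, every $H\in\mathcal H_1$ satisfies $EH(\theta)S_0^T=\mathrm{Id}$. Hence $I$ is nonsingular.

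By the uniqueness of Fourier transforms, $\{H(\theta):H\in\mathcal H\}$ is dense in $L^2(\mathcal G_0)$. So the closure used to define $\Phi_0$ consists of all $F\in L^2(\mathcal G_0)^d$ with $EFS_0^T=\mathrm{Id}$. Its element of smallest norm is $I^{-1}S_0$, and therefore $V=I^{-1}$.

Let $u=\theta+h_n/\sqrt n$ and $\mu_j=\mu_j(u)$. In the rest of this proof, sums and products run over $-N\le j\le n$. We regard $P$ and $P'$ as laws of the observed sequence. They agree on $\mathcal G_{-N}(u)$. Given $\mathcal G_j(u)$, the sign $s_j$ has mean $\mu_j$ under $P$ and mean $0$ under $P'$. By (4.10),

$$\frac{dP}{dP'}=\prod_j(1+s_j\mu_j)\qquad\text{on }\mathcal G_{n+1}(u).\tag{4.12}$$

By (4.6) and stationarity,

$$E\sum_j(\mu_j+n^{-1/2}h^TS_j)^2\to0.\tag{4.13}$$

Hence $\sum\mu_j^2\to h^TIh$ and $\max|\mu_j|\to0$ in probability. So the logarithm of (4.12) equals

$$\sum_j(s_j-\mu_j)\mu_j+\tfrac12h^TIh+o_P(1).\tag{4.14}$$

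Given $\epsilon>0$, choose $H\in\mathcal H$ with $\|H(\theta)-h^TS_0\|<\epsilon$. The sum

$$\sum_j(s_j-\mu_j)\big(\mu_j+n^{-1/2}H_j(u)\big)$$

is a martingale for the filtration $\{\mathcal G_{j+1}(u)\}$. By (4.13), its second moment is at most $\epsilon^2+o(1)$.

Taylor's formula and the ergodic theorem give

$$n^{-1/2}\sum_js_jH_j(u)=n^{-1/2}\sum_js_jH_j(\theta)-\Gamma(H)h+o_P(1).$$

By (4.13) and Lemma 4.2,

$$n^{-1/2}\sum_j\mu_jH_j(u)=-EH(\theta)S_0^Th+o_P(1)=-\Gamma(H)h+o_P(1).$$

Subtracting, we see that $n^{-1/2}\sum(s_j-\mu_j)H_j(u)=n^{-1/2}\sum s_jH_j(\theta)+o_P(1)$. The last sum is within $\epsilon+o(1)$ of $h^T\Delta_n$ in $L^2$. Since $\epsilon$ is arbitrary, the sum in (4.14) is $-h^T\Delta_n+o_P(1)$.

Let $\ell_n$ be the density, on $\mathcal G_{n+1}(u)$, of the part of $P'$ that is absolutely continuous with respect to $P$. We have shown that

$$\log\ell_n=h^T\Delta_n-\tfrac12h^TIh+o_P(1).$$

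The martingale central limit theorem gives $\Delta_n\to N(0,I)$ in distribution. By Le Cam's first lemma, $\{\ell_n\}$ is uniformly integrable and the singular part of $P'$ has mass $o(1)$.

By Theorem 1.2, $\Delta_n=In^{1/2}(\hat\theta_n-\theta)+o_P(1)$. Thus $\ell_n$ differs by $o_P(1)$ from a function of $y_1,\dots,y_n$. Uniform integrability now gives

$$E\big|\ell_n-E(\ell_n\mid y_1,\dots,y_n)\big|\to0 .$$

So the same expansion holds for the likelihood ratio of $(y_1,\dots,y_n)$ under $P'$ and $P$. By Lemma 4.3, replacing $P'$ by $P_u$ changes this ratio by $o(1)$ in $L^1$. This proves (1.14). □
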